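\documentclass{amsart}
\usepackage{amssymb}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\TT{\mathbb{T}}
\newcommand\EE{\mathbb{E}}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\obst{\mathcal{O}}
\newcommand\CI{C^\infty}
\newcommand\tr{\operatorname{tr}}
\newcommand\detp{\operatorname{det}'}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exterior determinants and isophasal domains]{Short proofs of the
exterior surgery formula and of isophasal compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hassell and Zelditch proved a surgery formula for the determinant of the
Laplacian outside a planar obstacle, and deduced that isophasal classes of
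obstacles are sequentially compact. We give short proofs of both results.
The surgery formula is read off from one Fredholm determinant on the
boundary curve, with no parameter-dependent pseudodifferential calculus and
no low energy scattering theory. The calculation also corrects the numerical
constant in the formula. Compactness is proved without determinants: a
narrow neck in the exterior domain would contribute a term of size
$t^{-1/4}$ to the heat trace, and the heat expansion has no such term.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Isospectral and isophasal domains}
Kac's question \cite{Kac}, whether the spectrum determines a planar domain,
has a weaker form with a positive answer: isospectral sets are compact.
Melrose \cite{Mel1} used the heat invariants to bound the boundary curvature
and all its derivatives. Such bounds still allow two distant arcs of the
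boundary to approach each other. Osgood, Phillips and Sarnak \cite{OPS}
excluded this pinching by means of the determinant of the Laplacian, and
Melrose \cite{Mel2} did so by means of the wave trace.

Hassell and Zelditch \cite{HZ} studied the corresponding exterior problem.
By an \emph{obstacle} we mean the compact region $\obst\subset\RR^2$ bounded
by a smooth Jordan curve $H$. We write $L$ for the length of $H$, $|\obst|$
for the area, and $\Omega=\RR^2\setminus\obst$. Let $\Delta\ge0$ be the
Laplacian of the plane, and let $\Delta_\Omega$, $\Delta_\obst$ be the
Dirichlet Laplacians. The regularized heat trace and the scattering phase
$\sigma(\lambda)$, normalized as in \cite{HZ}, are related by the
Birman--Krein formula
\begin{equation}\label{BK}
e_\Omega(t):=\tr\big(e^{-t\Delta_\Omega}\oplus0-e^{-t\Delta}\big)
=-\frac t\pi\int_0^\infty\sigma(\lambda)e^{-\lambda^2t}\lambda\,d\lambda .
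\end{equation}
This formula does not require a smooth boundary (\cite{JK}, \cite[\S2]{McG}).
Obstacles with the same $\sigma$, or equivalently the same $e_\Omega$, are
called \emph{isophasal}.

\subsection{The surgery formula}
The main theorem of \cite{HZ} is an exterior version of the gluing formula
of Burghelea, Friedlander and Kappeler \cite{BFK}. It relates the
determinants of $\Delta_\Omega$, of $\Delta_\obst$, and of the Neumann jump
operator $R$ on $H$. We state it as Theorem~\ref{surgery}. Our constant
differs from the one printed in \cite{HZ} by $2(\gamma+\log2)$, where
$\gamma$ is Euler's constant. The cause is a sign in one integral there,
which we locate in section~\ref{constant}.

The proof in \cite{HZ} introduces a parameter $\mu$ into all three
determinants and expands each of them as $\mu\to\infty$ and as $\mu\to0$.
At infinity it relies on the expansion in \cite{BFK} for determinants of
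pseudodifferential operators with parameter. At zero it needs the low energy
behaviour of $\sigma$, which is obtained from a calculation for discs and a
monotonicity theorem.

We keep the parameter, and the variational identity that goes back to Forman
\cite{For}, but we estimate only one function, a Fredholm determinant
$D(\mu)$ of the single layer operator. Its behaviour at infinity follows by
differentiating a kernel twice. Its behaviour at zero is that of a rank one
perturbation. The zeta function is a Mellin transform of $\log D$, and the
theorem follows.

Several of the ingredients have appeared before. Up to normalization, $D$ is
the zeta function of Eckmann and Pillet \cite{EP}, who related it to the
scattering phase. Carron \cite{Car} established general relations between
relative determinants, spectral shift functions and Neumann jump operators.
Hanisch, Strohmaier and Waters \cite{HSW} express relative traces for
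several obstacles as Mellin transforms of single layer determinants. Kalvin
\cite{Kal} fixes a gluing constant by showing that a Fredholm determinant
tends to one, for two metrics which agree near the cut. Here the comparison
is with a flat cylinder, where the cut has different curvature, and
Lemma~\ref{compare} supplies the estimate that this requires.

\subsection{Compactness}
In \cite{HZ} the surgery formula is combined with the formula of \cite{BFK}
on a sphere, the Polyakov--Alvarez formula, and the inequalities of
Lebedev--Milin and Trudinger, to show that isophasal classes are compact.
In section~\ref{compact} we prove this without any of these tools. Like
\cite{HZ}, we start from Melrose's curvature bounds. To exclude pinching we
use the known interpretation of $e_\Omega$ as the mean area of a Wiener
sausage (see \cite{McG}, where it is traced to Uhlenbeck and Beth). The
sausage loses a definite amount of area in a narrow neck. The closest
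precedent is Melrose's wave trace argument \cite{Mel2}, which also detects a
neck at short times.

\section{The exterior determinant}

We recall two standard facts about $e_\Omega$. The first is the heat
expansion \cite{Gil}. Put $e_\obst(t)=\tr e^{-t\Delta_\obst}$. Then, as
$t\to0$,
\begin{equation}\label{heat}
e_\obst(t)\sim\sum_{j\ge-2}a_jt^{j/2},\qquad
e_\Omega(t)\sim\sum_{j\ge-2}(-1)^{j+1}a_jt^{j/2},
\end{equation}
where $a_{-2}=|\obst|/4\pi$ and $a_{-1}=-L/(8\sqrt\pi)$. The boundary terms
are local, and their signs reflect the opposite curvatures of the two sides
of $H$.

The second is the Feynman--Kac formula. Let $W$ be the range of a planar
Brownian bridge from $0$ to $0$, of duration one, for the generator
$-\Delta$. The kernel of $e^{-t\Delta}-e^{-t\Delta_\Omega}\oplus0$ at
$(w,w)$ is $(4\pi t)^{-1}$ times the probability that $w-\sqrt t\,W$ meets
$\obst$. Integration in $w$ gives
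\begin{equation}\label{sausage}
-4\pi t\,e_\Omega(t)=\EE\,\big|\obst+\sqrt t\,W\big| .
\end{equation}
This too holds without smoothness of the boundary \cite{McG}. For a unit
vector $n$, the reflection principle shows that $\max_{v\in W}v\cdot n$
exceeds $a>0$ with probability $e^{-a^2}$. Therefore
\begin{equation}\label{moments}
\EE\max_{v\in W}v\cdot n=\frac{\sqrt\pi}2,\qquad
\EE\max_{v\in W}|v|^2<\infty .
\end{equation}
In particular $e_\Omega(t)$ is bounded for $t\ge1$.

We may thus set
\begin{equation}\label{zeta}
\zeta_\Omega(s)=\frac1{\Gamma(s)}\Big(\int_0^1t^{s-1}e_\Omega(t)\,dt
+\int_1^\infty t^{s-1}e_\Omega(t)\,dt\Big),\qquad\Re s<0,
\end{equation}
where the first integral is continued meromorphically from $\Re s>1$ by
\eqref{heat}. This agrees with the zeta function of \cite{HZ}; see
section~\ref{constant}. The same formula with $e_\obst$ gives the usual
$\zeta_\obst$, which is regular at zero, and
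$\log\det\Delta_\obst=-\zeta_\obst'(0)$.

\begin{defn}
For $f\in\CI(H)$, let $u_1$ and $u_2$ be its bounded harmonic extensions to
$\obst$ and $\Omega$. The Neumann jump operator is
$Rf=\pa_nu_1-\pa_nu_2$, where the unit normal $n$ points into $\Omega$. It
is nonnegative, and its kernel consists of the constants. We put
$\log\detp R=-\zeta_R'(0)$, where $\zeta_R$ is the zeta function of the
nonzero eigenvalues.
\end{defn}

\begin{thm}\label{surgery}
As $s\uparrow0$ there is an expansion
\begin{equation}\label{expansion}
\zeta_\Omega(s)=b_0+s\log(-s)+b_1s+O(s^2\log|s|).
\end{equation}
Define $\log\detp\Delta_\Omega=-b_1$, as in \cite{HZ}. Then
\begin{equation}\label{formula}
\log\detp\Delta_\Omega+\log\det\Delta_\obst+\log\detp R
=\log\frac L{4\pi}-\gamma .
\end{equation}
\end{thm}

\section{Proof of Theorem~\ref{surgery}}

Parametrize $H$ counterclockwise by arclength as $z(x)$,
$x\in\TT=\RR/L\ZZ$. Throughout, $\mu=\nu^2$ with $\nu>0$. The single layer
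operator $S_\mu$ on $L^2(\TT)$ has kernel
$$
\frac1{2\pi}K_0\big(\nu|z(x)-z(y)|\big),
$$
which is the restriction to $H$ of the kernel of $(\Delta+\mu)^{-1}$. Let
$\Pi$ be the orthogonal projection onto the constants, let $\Pi'=I-\Pi$, and
put
$$
A=2|\pa_x|+\frac2L\Pi,\qquad D(\mu)=\det(AS_\mu).
$$
We shall see that $AS_\mu-I$ is of trace class, so that this Fredholm
determinant exists, that it is positive, and that
\begin{align}
\log D(\mu)&=-\tfrac12L\sqrt\mu+o(1),&&\mu\to\infty,\label{large}\\
\frac d{d\mu}\log D(\mu)&=\int_0^\infty e^{-\mu t}
\big(e_\Omega(t)+e_\obst(t)\big)\,dt,&&\mu>0,\label{var}\\
D(\mu)&=\frac L{4\pi\detp R}\log\frac1\mu+O(1),&&\mu\to0.\label{small}
\end{align}
These are proved in the next three subsections, and the theorem is deduced
in the fourth. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and
Hilbert--Schmidt norms. Recall that $\det(I+T)$ is locally Lipschitz in $T$
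for the trace norm \cite{Sim}.

\subsection{Large $\mu$}
Let $\Lambda=(\nu^2-\pa_x^2)^{1/2}$ on $\TT$. Since $K_0(\nu|x|)$ has
Fourier transform $\pi(\xi^2+\nu^2)^{-1/2}$, the kernel of $(2\Lambda)^{-1}$
is
$$
\frac1{2\pi}\sum_{m\in\ZZ}K_0\big(\nu|x-y+mL|\big).
$$
This is the single layer operator of a closed geodesic on a flat cylinder.

\begin{lemma}\label{compare}
The operator $2\Lambda S_\mu-I$ is of trace class for every $\mu>0$, and its
trace norm is $O(\nu^{-1/2})$ as $\nu\to\infty$.
\end{lemma}

\begin{proof}
Let $E=S_\mu-(2\Lambda)^{-1}$, and fix any $\nu_0>0$. For $\nu\ge\nu_0$,
$$
\|\Lambda E\|_1\le\|\Lambda^{-1}\|_2\,\|\Lambda^2E\|_2,\qquad
\|\Lambda^{-1}\|_2^2=\sum_m\frac1{(2\pi m/L)^2+\nu^2}=O(\nu^{-1}).
$$
So it is enough to show that the kernel $E(x,y)$ is $C^1$ in $x$, and that
$(\nu^2-\pa_x^2)E(x,y)$ is bounded uniformly in $\nu\ge\nu_0$. The kernel is
smooth off the diagonal of $\TT^2$, and we may take $|x-y|\le L/2$. The
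terms with $m\neq0$ are then smooth and, with their derivatives,
exponentially small in $\nu|m|$. What remains is a multiple of
$$
q(x,y)=K_0\big(\nu|z(x)-z(y)|\big)-K_0\big(\nu|x-y|\big).
$$

The function $\beta=\log\big(|z(x)-z(y)|/|x-y|\big)$ is smooth. It is
nonpositive and vanishes on the diagonal, so it vanishes there to second
order. With $G(u)=K_0(e^u)$ we have
$$
q=\beta\int_0^1G'\big(\log(\nu|x-y|)+\tau\beta\big)\,d\tau .
$$
In terms of $r=e^u$, $G'=-rK_1(r)$ and $G''=r^2K_0(r)$. Hence $G'$, $G''$,
$G'''$ and $e^{2u}G'$ are bounded on $\RR$. The first three bounds give
$\pa_x^jq=O(|x-y|^{2-j})$ for $j\le2$, and the last gives $\nu^2q=O(1)$,
all uniformly in $\nu$.
\end{proof}

The operator $2\Lambda A^{-1}$ is diagonal in the Fourier basis, differs
from $I$ by an operator of trace class, and has determinant
$$
\nu L\prod_{m\ge1}\Big(1+\frac{\nu^2L^2}{4\pi^2m^2}\Big)
=2\sinh\frac{\nu L}2 .
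$$
By the lemma, $AS_\mu-I$ is of trace class, and
$2\sinh(\nu L/2)D(\mu)=\det(2\Lambda S_\mu)$ tends to $1$. This is
\eqref{large}.

\subsection{The derivative}
Define $P=P_\mu:L^2(\TT)\to L^2(\RR^2)$ by
$P\varphi=(\Delta+\mu)^{-1}(\varphi\,\delta_H)$. The function $P\varphi$
lies in $H^1(\RR^2)$, and its restriction to $H$ is $S_\mu\varphi$. Since
$\langle S_\mu\varphi,\varphi\rangle
=\|(\Delta+\mu)^{-1/2}(\varphi\,\delta_H)\|^2$, the operator $S_\mu$ is
injective. So $AS_\mu$ is invertible by the Fredholm alternative. Thus
$D(\mu)\ne0$, and $S_\mu:L^2(\TT)\to H^1(\TT)$ is an isomorphism.

The adjoint $P^*w=\big((\Delta+\mu)^{-1}w\big)|_H$ maps $L^2(\RR^2)$
boundedly into $H^{3/2}(\TT)$. Therefore $AP^*$ and $S_\mu^{-1}P^*$ are
bounded. Also $P$ is of trace class, because the inclusion of
$H^{3/2}(\TT)$ in $L^2(\TT)$ is. Krein's resolvent formula reads
\begin{equation}\label{krein}
(\Delta_\Omega\oplus\Delta_\obst+\mu)^{-1}
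=(\Delta+\mu)^{-1}-PS_\mu^{-1}P^* .
\end{equation}
Indeed, the right side takes $w$ to a function $u\in H^1(\RR^2)$ which
vanishes on $H$ and satisfies $(\Delta+\mu)u=w$ off $H$.

The resolvent identity gives $S_{\mu'}-S_\mu=(\mu-\mu')P_\mu^*P_{\mu'}$.
Hence $AS_\mu$ is differentiable in trace norm, with derivative $-AP^*P$.
In particular $D$ is continuous. As it is real and nonzero, and positive for
large $\mu$, it is positive. Now
\begin{align*}
\frac d{d\mu}\log D(\mu)&=-\tr(S_\mu^{-1}P^*P)=-\tr(PS_\mu^{-1}P^*)\\
&=\tr\big((\Delta_\Omega\oplus\Delta_\obst+\mu)^{-1}-(\Delta+\mu)^{-1}\big).
\end{align*}
Writing each resolvent as the Laplace transform of its semigroup gives
\eqref{var}. The interchange of trace and integral is justified by Krein's
trace formula \cite[Chapter 8]{Yaf}: if nonnegative operators $T_1,T_0$ have
resolvent difference of trace class, there is a function $\xi$ with
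$\int_0^\infty|\xi|(1+\lambda)^{-2}d\lambda<\infty$ such that
$\tr(g(T_1)-g(T_0))=\int_0^\infty g'\xi$, both for $g=(\lambda+\mu)^{-1}$
and for $g=e^{-t\lambda}$. One applies Fubini's theorem to these scalar
integrals.

\subsection{Small $\mu$}
The series for $K_0$ gives $K_0(r)=-\log(r/2)-\gamma+h(r)$, with
$h^{(j)}(r)=O(r^{2-j}\log r)$ for $j\le2$ as $r\to0$. Let $S_0$ and $E_\mu$
have kernels
$$
-\frac1{2\pi}\Big(\log\frac{|z(x)-z(y)|}2+\gamma\Big)
\quad\text{and}\quad\frac1{2\pi}h\big(\nu|z(x)-z(y)|\big).
$$
The operator with kernel $1$ is $L\Pi$, and $A(L\Pi)=2\Pi$. So
$$
AS_\mu=\ell\,\Pi+AS_0+AE_\mu,\qquad\ell=\frac1{2\pi}\log\frac1\mu .
$$
The kernel of $E_\mu$ is $C^1$ in $x$, and its $x$-derivatives of order at
most two are $O(\mu\ell)$ in $L^2(\TT^2)$. Therefore
$$
\|AE_\mu\|_1\le\|A(1-\pa_x^2)^{-1}\|_2\,\|(1-\pa_x^2)E_\mu\|_2=O(\mu\ell).
$$
Now divide the row corresponding to the constants by $\ell$. In trace norm,
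$$
(\ell^{-1}\Pi+\Pi')AS_\mu=\Pi+\Pi'AS_0+O(\ell^{-1}).
$$
The limit is block triangular with diagonal blocks $1$ and $A'B$, where $A'$
and $B$ are the compressions of $A$ and $S_0$ to functions of mean zero.
Hence $D(\mu)=\ell\det(A'B)+O(1)$. The operator $B$ is the inverse of $R$ on
such functions, and Lemma~\ref{fredholm} of the appendix shows that
$\det(A'B)=L/(2\detp R)$. This proves \eqref{small}.

\subsection{The Mellin transform}
Put
$$
F(\mu)=\log D(\mu)+\tfrac12L\sqrt\mu,\qquad
\tilde e(t)=e_\Omega(t)+e_\obst(t)+\frac L{4\sqrt{\pi t}} .
$$
The function $\tilde e$ is bounded, and is $O(\sqrt t)$ at zero by
\eqref{heat}. By \eqref{var}, $F'$ is its Laplace transform, and by
\eqref{large}, $F$ vanishes at infinity. So
$$
F(\mu)=-\int_0^\infty e^{-\mu t}\,\tilde e(t)\,\frac{dt}t ,
$$
and in particular $F=O(\mu^{-1/2})$. A pure power of $t$ contributes nothing
to \eqref{zeta}, because its two integrals cancel. Thus for $0<r<\frac12$,
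Fubini's theorem and $\Gamma(r)\Gamma(-r)=-\pi/(r\sin\pi r)$ give
\begin{equation}\label{mellin}
(\zeta_\Omega+\zeta_\obst)(-r)
=\frac1{\Gamma(-r)}\int_0^\infty t^{-r-1}\tilde e(t)\,dt
=\frac{\sin\pi r}\pi\;r\!\int_0^\infty\mu^{r-1}F(\mu)\,d\mu .
\end{equation}
By \eqref{small}, for $u\ge1$,
$$
F(e^{-u})=\log u+c+O(1/u),\qquad c=\log\frac L{4\pi}-\log\detp R .
$$
Since $r\int_0^\infty e^{-ru}\log u\,du=-\log r-\gamma$, it follows that
$$
r\int_0^\infty\mu^{r-1}F(\mu)\,d\mu=-\log r-\gamma+c+O(r\log r),
\qquad r\downarrow0;
$$
the range $\mu\ge1/e$ contributes only $O(r)$. With $s=-r$, equation
\eqref{mellin} becomes
$$
\zeta_\Omega(s)+\zeta_\obst(s)=s\log(-s)+(\gamma-c)s+O(s^2\log|s|).
$$
As $\zeta_\obst$ is regular at zero, we obtain \eqref{expansion}, with
$b_1+\zeta_\obst'(0)=\gamma-c$. This is \eqref{formula}. \qed

\section{Compactness of isophasal classes}\label{compact}

We use the notion of convergence of \cite{HZ}. Exterior domains $\Omega_j$
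converge in $\CI$ if, after Euclidean motions, their closures omit the
origin, and their inversions in the unit circle (with the origin added) are
the images of the unit disc under conformal maps $F_j$, with nonvanishing
derivative, which converge in $\CI$ of the closed disc. The limit domain is
the inversion of the image of the open disc under $\lim F_j$.

\begin{thm}\label{compactness}
Every sequence of isophasal exterior domains has a subsequence which
converges in $\CI$. The limiting conformal map is univalent in the open disc
and has nonvanishing derivative on the closed disc, and the limit domain has
the same scattering phase.
\end{thm}

By \eqref{heat}, the members of an isophasal class share all the $a_j$, and
in particular $|\obst|$ and $L$. Melrose's theorem (\cite{Mel1}; see also
\cite{Mel2}, \cite{OPS}) states that on a family with fixed $a_j$, the
curvature $k(x)$ and each of its derivatives are uniformly bounded. After
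dilating the whole class we may assume $|k|\le1$. Below, the positive
constants $C$, $c$, $r_0$, $r_1$ depend only on the class.

Let $\Phi(x,u)=z(x)+u\,n(x)$. Then $\pa_x\Phi=(1+ku)z'$, so the area element
is $(1+ku)\,dx\,du$. On the disc of radius $r_0$ about any $z(x_0)$, the map
$\Phi$ has a local inverse $(x,u)$, equal to $(x_0,0)$ at the centre, with
uniformly bounded derivatives and with $\nabla u=n(x)$. We call it the
\emph{chart at $x_0$}. The set $\{u=0\}$ lies in $H$, but other arcs of $H$
may cross the chart as well.

\subsection{Exclusion of necks}

\begin{lemma}\label{ball}
There is $\delta\in(0,1]$, depending only on the class, such that for every
$x$ the open disc of radius $\delta$ about $\Phi(x,\delta)$ lies in $\Omega$.
\end{lemma}

\begin{proof}
For a given obstacle let $d$ be the largest radius in $(0,1]$ with this
property. Suppose that $d\le\ep/8$. We shall reach a contradiction if
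$\ep$ is a sufficiently small constant.

\emph{Step 1: there is a neck.} The tangent disc of radius $d$ at $z(x)$
misses $H$ exactly when
$$
\frac{2(z(y)-z(x))\cdot n(x)}{|z(y)-z(x)|^2}\le\frac1d
\quad\text{for all }y\ne x .
$$
The left side extends continuously to the diagonal, with value $-k(x)<1/d$.
Since $d$ is maximal, equality holds at some $(x,y)=(x_1,x_2)$ with
$x_1\ne x_2$. The point $z(x_2)$ lies in none of the open discs, so
$|\Phi(x,d)-z(x_2)|$ attains its minimum $d$ at $x=x_1$. Differentiating, we
see that $\Phi(x_1,d)-z(x_2)$ is orthogonal to $z'(x_1)$. Hence
$z(x_2)=\Phi(x_1,2d)$.

The curve $H$ is tangent to the disc at $z(x_2)$. So in the chart at $x_1$
the arc of $H$ through $z(x_2)$ is a graph $u=g(x)$ over $|x-x_1|\le r_1$,
with $g(x_1)=2d$, $g'(x_1)=0$ and $|g''|\le C$. Because $H$ is embedded, the
zero set of $g$ is open as well as closed, and is therefore empty. Thus
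\begin{equation}\label{gap}
0<g(x)\le\ep/4+C(x-x_1)^2 .
\end{equation}
Let $\tilde g=g$ for $|x-x_1|\le r_1/2$, and $\tilde g=+\infty$ on the rest
of $\TT$.

\emph{Step 2: an area bound.} Let $K$ be a compact set containing $0$. Put
$\rho=\max_{v\in K}|v|$ and $h_K(x)=\max_{v\in K}v\cdot n(x)\ge0$. We claim
that
\begin{equation}\label{steiner}
|\obst+K|-|\obst|\le\int_\TT\min(h_K,\tilde g)\,dx+C\rho^2 .
\end{equation}
Since $|\obst+K|\le\pi(L+\rho)^2$, we may assume that $\rho$ is smaller than
any given constant.

Let $w\in(\obst+K)\setminus\obst$. Choose $v\in K$ with $w-v\in\obst$, and
let $z(x_0)=w-\tau v$, $0<\tau\le1$, be the first point of $\obst$ on the
segment from $w$ to $w-v$. The segment $(z(x_0),w]$ lies in $\Omega$. In the
chart at $x_0$ it becomes a path of length $O(\rho)$ from $(x_0,0)$ to a
point $(x,u)$ with $\Phi(x,u)=w$. The path starts into $\{u>0\}$ and cannot
return to $\{u=0\}$. Taylor's formula at $w$ then gives
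$$
0<u=\tau v\cdot n(x)+O(\rho^2)\le h_K(x)+C\rho^2 .
$$
If $|x-x_1|\le r_1/2$, the whole path lies over the interval on which $g$ is
defined. It starts below the graph of $g$, and it cannot meet that graph,
which $\Phi$ maps into $H$. So in all cases $u<\tilde g(x)$. We have shown
that $(\obst+K)\setminus\obst$ is contained in the image under $\Phi$ of
$\{0<u\le\min(h_K+C\rho^2,\tilde g)\}$. Integrating $1+ku$ over this set
proves \eqref{steiner}.

\emph{Step 3: comparison with the heat trace.} Take $K=\ep W$. By
\eqref{moments},
$$
\EE\min(h_K,\tilde g)\le\min\big(\tfrac12\sqrt\pi\,\ep,\ \tilde g\big).
$$
By \eqref{gap}, $\tilde g\le\ep/2$ on an interval of length $c\sqrt\ep$.
Taking expectations in \eqref{steiner}, we get
$$
\EE\,|\obst+\ep W|-|\obst|\le\tfrac12\sqrt\pi\,L\ep-c\,\ep^{3/2}+C\ep^2 .
$$
On the other hand, \eqref{heat} and \eqref{sausage} with $t=\ep^2$ give
$$
\EE\,|\obst+\ep W|-|\obst|\ge\tfrac12\sqrt\pi\,L\ep-C\ep^2 .
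$$
This last constant is uniform because the function $e_\Omega$ is the same
throughout the class. For small $\ep$ the two inequalities are incompatible,
and we may take $\delta=\ep/8$.
\end{proof}

\subsection{Bounds on the conformal map}
Let $f:\{|w|>1\}\to\Omega$ be the conformal map with $f(\infty)=\infty$ and
$f'(\infty)>0$. By the Kellogg--Warschawski theorem \cite[Chapter 3]{Pom},
it is smooth up to the unit circle $S^1$, with $f'\ne0$. Let
$\phi(\theta)=\log|f'(e^{i\theta})|$.

\begin{lemma}\label{bounds}
Every Sobolev norm of $\phi$ is bounded uniformly over the class.
\end{lemma}

\begin{proof}
We first bound $\phi$ from above. The Green function $U=\log|f^{-1}|$ is
positive and harmonic in $\Omega$, and $|\nabla U|=e^{-\phi}$ on $H$. Let
$p(x)=\Phi(x,\delta)$. Harnack's inequality in the discs of
Lemma~\ref{ball} gives
$$
|\nabla U(z(x))|\ge\frac{U(p(x))}{2\delta},\qquad
|\nabla\log U(p(x))|\le\frac2\delta .
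$$
The curve $p$ has length at most $2L$, so it suffices to bound $U$ from
below at one of its points. Let $z(x_0)$ be a point of $H$ farthest from
$z(0)$, at distance $b\le L$. The maximum principle gives
$U(w)\ge\log(|w-z(0)|/b)$. Hence $U(p(x_0))\ge\log(1+\delta/L)$, and so
$e^\phi\le C$.

Now we use the curvature equation, as in \cite{OPS}. Write
$f(e^{i\theta})=z(x(\theta))$, so that $x'=e^\phi$. The function $\log|f'|$
is bounded and harmonic in $|w|>1$, so its radial derivative on $S^1$ is
$-|\pa_\theta|\phi$. The formula $k|f'|=\Re(1+wf''/f')$ therefore reads
\begin{equation}\label{curv}
|\pa_\theta|\phi=1-k(x(\theta))\,e^\phi .
\end{equation}
The right side is bounded. So $\phi$ minus its mean is bounded in $H^1$, and
hence uniformly. The identity $\int e^\phi d\theta=L$ then bounds the mean.
Finally, if $\phi$ is bounded in $H^m$ with $m\ge1$, then $e^\phi$ is
bounded in $H^m$ and $k(x(\theta))$ in $C^m$. By \eqref{curv}, $\phi$ is
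bounded in $H^{m+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{compactness}}\label{limit}
Let $f_j$ be the conformal maps of the domains
$\Omega_j=\RR^2\setminus\obst_j$, translated so that $f_j(1)=0$. Harmonic
conjugation is bounded on each $H^m(S^1)$, so Lemma~\ref{bounds} bounds
$\log f_j'$ in $\CI(S^1)$. Along a subsequence, then, the holomorphic
functions $\omega f_j(1/\omega)$ converge in $\CI(|\omega|\le1)$ to
$\omega f(1/\omega)$, where $f'(\infty)>0$ and $f'\neq0$ on $|w|\ge1$. By
Hurwitz's theorem $f$ is univalent in $|w|>1$. Let $\Omega_\infty$ be the
image of this region, and $\obst_\infty$ its complement. By univalence, the
curve $H_\infty=f(S^1)$ lies in $\obst_\infty$.

By the argument principle, a point $p\notin H_\infty$ lies in $\obst_\infty$
exactly when $H_\infty$ winds once around it, and likewise for $\obst_j$.
Winding numbers are stable under uniform convergence, so
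\begin{equation}\label{indicator}
1_{\obst_j}(p)=1_{\obst_\infty}(p)\quad\text{for large $j$, if }
p\notin H_\infty .
\end{equation}
Since $H_\infty$ has area zero, $|\obst_\infty|=|\obst_j|>0$. We can thus
move the origin to a point of $\obst_\infty\setminus H_\infty$. Then $f$,
and $f_j$ for large $j$, have no zero in $|w|\ge1$. The maps
$F_j(\omega)=1/\overline{f_j(1/\bar\omega)}$ onto the inverted domains
therefore converge in $\CI$ of the closed disc, and their limit has the
stated properties.

It remains to identify the scattering phase. By \eqref{BK} it is enough to
show that $e_{\Omega_j}(t)\to e_{\Omega_\infty}(t)$ for each $t$. The
obstacles lie in a fixed disc, so \eqref{moments} allows dominated
convergence in \eqref{sausage}. Thus we need only show, for
$w\notin H_\infty$, that almost surely the loop $w-\sqrt t\,W$ meets
$\obst_j$ for all large $j$ if it meets $\obst_\infty$, and misses $\obst_j$
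for all large $j$ otherwise.

If the loop misses $H_\infty$, then it misses $\pa\obst_j$ for large $j$. It
is connected and contains $w$, so the assertion follows from
\eqref{indicator}. Suppose instead that it meets $H_\infty$, for the first
time at a point $p$. By scaling and Blumenthal's zero--one law, planar
Brownian motion almost surely traces closed curves around its starting point
in arbitrarily short times. Before its final time the bridge is absolutely
continuous with respect to Brownian motion. So, by the strong Markov
property, the loop almost surely contains arbitrarily small closed curves
surrounding $p$. The sets $\obst_j$ are connected, have diameter bounded
below, and contain points tending to $p$. They must therefore meet the loop
for all large $j$. \qed

\begin{rem}
Neither the definition of convergence in \cite{HZ} nor the proof there
requires the limit map to be injective on the circle, and we do not assert
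that it is: two arcs of $H_\infty$ might touch across the obstacle. The
theorem remains true if the $\Omega_j$ are themselves allowed to be of this
kind. Such a domain is still the interior of a smooth manifold with
boundary, so the local expansion of $e_\Omega$ and Melrose's bounds apply.
It is approximated by the domains $f(\{|w|>r\})$, $r\downarrow1$, whose heat
traces converge by the argument just given. Lemma~\ref{ball} uses the heat
trace at a single value of $t$. Hence the bounds of Lemma~\ref{bounds} hold
for $r$ near $1$, and pass to the limit.
\end{rem}

\section{Appendix}

\subsection{The determinant of $R$}
The following is an instance of the well known relation between zeta and
Fredholm determinants \cite{For}, \cite{KV}. We include a direct proof.

\begin{lemma}\label{fredholm}
$\det(A'B)=L/(2\detp R)$.
\end{lemma}

\begin{proof}
All operators act on functions of mean zero. If $\varphi$ is a smooth
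function of this kind, its logarithmic potential
$-\frac1{2\pi}\int\log|w-z(y)|\,\varphi(y)\,dy$ is bounded, continuous, and
harmonic off $H$, and the jump of its normal derivative is $\varphi$. Since
$R$ annihilates constants, $RB\varphi=\varphi$. Thus $B=R^{-1}$ is positive.

The kernel of $(A')^{-1}$ is $-\frac1{2\pi}\log|2\sin(\pi(x-y)/L)|$, so
$Q=B-(A')^{-1}$ has a smooth kernel. For $0\le\tau\le1$ the operator
$B_\tau=(A')^{-1}+\tau Q$ is positive. Its inverse $(I+\tau A'Q)^{-1}A'$
differs from $A'$ by a smoothing operator, continuous in $\tau$.
Differentiating $\tr B_\tau^s$ in $\tau$ gives, for large $s$,
$$
\zeta_R(s)-\zeta_{A'}(s)
=s\int_0^1\tr\big(QB_\tau^{-2}\,B_\tau^{s+1}\big)\,d\tau .
$$
Since $QB_\tau^{-2}$ is smoothing, the right side is holomorphic for
$\Re s>-1$. Its derivative at zero is
$$
\int_0^1\tr\big((I+\tau A'Q)^{-1}A'Q\big)\,d\tau=\log\det(A'B).
$$
Finally $\zeta_{A'}(s)=2(4\pi/L)^{-s}\zeta(s)$, where $\zeta$ is Riemann's
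function. Hence $-\zeta_{A'}'(0)=\log(L/2)$, and the lemma follows.
\end{proof}

\subsection{Comparison with the normalization of Hassell and Zelditch}
\label{constant}
In \cite{HZ} the heat trace is split as $e_1+e_2$ by inserting
$\chi(\lambda)$ and $1-\chi(\lambda)$ in \eqref{BK}, where $\chi$ is a
cutoff equal to one near zero. The contribution of $e_2$ to the zeta
function is defined by its continued Mellin transform, just as in
\eqref{zeta}. The function $e_1$ is bounded and is $O(t)$ at zero. So for
$-1<\Re s<0$ its contribution to \eqref{zeta} is
$$
\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e_1(t)\,dt
=-\frac s\pi\int_0^\infty\lambda^{-2s}\sigma(\lambda)\chi(\lambda)
\frac{d\lambda}\lambda ,
$$
which is the expression used in \cite{HZ}. The two zeta functions, and hence
the two determinants, are the same.

In the arXiv version of \cite{HZ}, the right side of \eqref{formula} appears
as $\gamma+\log(L/\pi)$. Section 3.3 of that paper assigns the value
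$\gamma+\log2$ to a regularized integral whose value is
$$
\lim_{\ep\to0}\Big(\int_\ep^\infty e^{-2\beta}\frac{d\beta}\beta
-\log\frac1\ep\Big)=2\int_0^\infty e^{-2\beta}\log\beta\,d\beta
=-\gamma-\log2 .
$$
With this sign corrected, the argument there gives
$\gamma+\log(L/\pi)-2(\gamma+\log2)$, which is the right side of
\eqref{formula}. The term $s\log(-s)$ of \eqref{expansion} is also printed
there with the opposite sign. Neither point affects the application to
compactness in \cite{HZ}.

\end{document}
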